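\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Complete intersections in Grassmannians]{On rationally simply connected complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of degrees in which a general complete intersection in an ordinary, orthogonal or symplectic Grassmannian is rationally simply connected, and we prove a conjecture of Findley.
\end{abstract}

\maketitle

This note determines when a general complete intersection in a Grassmannian is rationally simply connected. We work over $\CC$. Fix $k\geq 2$, let $Y$ be one of the following varieties in its Pl\"ucker embedding, and define $\nu$ accordingly:
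\[
\begin{array}{lll}
G(k,n), & n\geq 2k, & \nu=n;\\
OG(k,n), & n\geq 2k+3, & \nu=n-2k-2;\\
SG(k,n), & n\geq 2k+2 \text{ even},\quad & \nu=n-2k+2.
\end{array}
\]

\begin{thm*}
Let $X\subset Y$ be a general complete intersection of degrees $d_1,\ldots,d_r$, with $r\geq1$ and $\dim X\geq 2$. Then $X$ is rationally simply connected if and only if
\[
k(d_1^2+\cdots+d_r^2)<\nu .
\]
\end{thm*}

\noindent
See Theorem~\ref{t.main}. Rational simple connectedness is meant in the sense of de Jong, He and Starr \cite{djhs}, and includes the existence of a very twisting surface. They introduced it to produce rational sections of fibrations over surfaces.

For complete intersections in $\PP^n$ the corresponding range is $\sum d_i^2\leq n$, by work of Starr, de Jong--Starr and DeLand \cite{st,djs,de}. Homogeneous spaces are treated in \cite{djhs}, where the study of their hypersurfaces is proposed. Findley handled hypersurfaces in $G(k,n)$ when $(3k-1)d^2-d<n-4k-1$ (\cite{fi}; see \cite[\S3.3]{sx}), and Ghosh gave a sufficient bound for hypersurfaces in $OG(k,n)$ \cite{gh}. Findley conjectured that $kd^2<n$ is the sharp inequality for two-parameter families with vanishing elementary obstruction to have rational sections. We prove this in Theorem~\ref{t.sections}, by a separate and more elementary argument.

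The usual route to a very twisting surface is to construct twisting surfaces of small degree and glue them. We instead reduce the question to a slope inequality on the variety of lines through a point, and check that inequality with lines and conics. The check uses the Grauert--M\"ulich argument for free curves \cite{prt}, star-shaped degenerations as in \cite{jlr}, and Hwang's idea of bounding slopes by projecting varieties of tangents \cite{hw}.

\subsection*{Pointed lines}
Let $X\subset\PP^N$ be smooth. Let $U$ be the variety of pairs $(\ell,y)$, where $\ell\subset X$ is a free line and $y\in \ell$. The evaluation map $\ev\colon U\to X$ is smooth, and its relative tangent bundle $T_\ev$ has fibers $H^0(N_{\ell/X}(-y))$. Let $\psi$ be the line bundle with fibers $T_y^*\ell$. For general $x\in X$, every line through $x$ is free. Thus $H:=\ev^{-1}(x)$ is a smooth closed subvariety of $\PP(T_xX)$, and $\psi|_H=\OO(1)$.

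Following \cite{djhs,st}, we call $X$ {\em rationally simply connected} if the following hold.
\begin{enumerate}
\item[(R1)] $H$ is nonempty, irreducible and rationally connected.
\item[(R2)] For some fixed length, the chains of free lines joining two general points form an irreducible variety, birational to a rationally connected one.
\item[(R3)] There is a {\em very twisting} map $\zeta\colon\PP^1\to U$: the bundle $\zeta^*T_\ev$ is ample, $\zeta^*\ev^*T_X$ is globally generated, and $\deg\zeta^*\psi\leq0$.
\end{enumerate}
The maps we construct have $\deg\zeta^*\psi<0$, so multiple covers make both $T_\ev$ and $\psi^{-1}$ as positive as one likes.

We use standard facts on free curves from \cite[II.3, II.7]{ko}. In particular, trees of free curves are unobstructed and smoothable, and a general free curve misses any given subset of codimension two. We also use that a fibration with rationally connected base and general fiber is rationally connected \cite{ghs}.

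\subsection*{Grassmannians}
From now on $X\subset Y$ is a general complete intersection. Set
\[
\sigma=\sum d_i,\qquad \delta=\sum d_i^2,\qquad \tau=(\sigma+\delta)/2,
\]
so that $r\leq\sigma\leq\tau\leq\delta$. Until Theorem~\ref{t.main} we assume
\begin{equation}\label{e.bound}
k\delta<\nu .
\end{equation}

A point $x\in Y$ is a $k$-dimensional subspace of $\CC^n$. A line through $x$ is a pencil determined by a flag $S_{k-1}\subset x\subset S_{k+1}$. For $OG$ the space $S_{k+1}$ must be isotropic, and for $SG$ it must lie in $S_{k-1}^\perp$. The tangent directions of these lines form a smooth variety $\mathcal{C}\subset\PP(T_xY)$. Writing $S_{k-1}=\ker a$ with $a\in x^*$, its points are
\[
\begin{array}{lll}
a\otimes v, & v\in \CC^n/x, & \text{for } G;\\
a\otimes v, & v\in x^\perp/x \text{ isotropic},\quad& \text{for } OG;\\
a\otimes v+c\,a^2,\quad & v\in x^\perp/x,\ c\in\CC, & \text{for } SG.
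\end{array}
\]
In the last case we have chosen a splitting $T_xY=(x^*\otimes x^\perp/x)\oplus \mathrm{Sym}^2x^*$. So $\mathcal{C}$ is a bundle of linear spaces or quadrics over $\PP(x^*)=\PP^{k-1}$.

Expanding the equations of $X$ at $x$, we see that $H\subset\mathcal{C}$ is cut out by general forms $F_{i,m}$ of degree $m$ on $T_xY$, for $1\leq i\leq r$ and $1\leq m\leq d_i$. Let $Z$ be a general fiber of $H\to\PP^{k-1}$. Then $\dim Z=p$ and $-K_Z=\OO(\iota)$, where $p$, $\iota$ and a third number $\gamma$ are as follows:
\[
\begin{array}{c|ccc}
 & p+\sigma & \iota+\tau & \gamma+2\tau\\ \hline
G & n-k-1 & n-k & n-k\\
OG & \nu&\nu&\nu\\
SG & \nu-2&\nu-1&\nu-2
\end{array}
\]
In all three cases,
\begin{equation}\label{e.numbers}
(k-1)\gamma+2\iota-kp=\nu-k\delta,\qquad \gamma+r\leq\iota\leq p+1 .
\end{equation}
Some linear sections will need separate attention:
\begin{enumerate}
\item[(a)] one hyperplane in $G(2,4)$, or two in $G(2,5)$, where $p=0$;
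\item[(b)] $r\geq3$ hyperplanes in $G(2,2r+1)$, where $p=r-2$ and $\gamma=-1$;
\item[(c)] one hyperplane in $OG(2,9)$, where $Z$ is a quadric surface and $\gamma=1$.
\end{enumerate}

\begin{lemma}\label{l.numbers}
Outside these cases, $p\geq1$ and $\gamma\geq0$, and either $Z$ is a linear space or $\iota\geq3$. In all cases {\rm(R1)} holds.
\end{lemma}

\begin{proof}
For $SG$, the inequality \eqref{e.bound} and the parity of $\nu$ give $\nu\geq2\delta+2$. So $p\geq\delta$, $\gamma\geq0$ and $\iota\geq\delta+1$. For $OG$ we have $\nu\geq 2\delta+1$, so $p\geq2$, $\gamma\geq1$ and $\iota\geq\delta+1$, with $\iota=2$ only in case (c).

For $G$ we have $n-k\geq\max(k,\,k(\delta-1)+1)$. If some $d_i\geq2$, then $\delta\geq\sigma+2$, so $\gamma\geq1$ and $p,\iota\geq\delta\geq 4$. If all $d_i=1$, then $p=n-k-1-r$ and $\gamma=n-k-2r$, and the assertion fails only in cases (a) and (b).

By Bertini's theorem $H$ is smooth and irreducible. It maps onto $\PP^{k-1}$, and $Z$ is a Fano manifold or a point. This proves (R1).
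\end{proof}

\subsection*{Twisting}
For a vector bundle on $\PP^1$, let $\mu_{\min}$ denote the least degree of a line bundle summand. The following criterion applies to any smooth variety covered by lines.

\begin{lemma}\label{l.twist}
Suppose that there is a nonconstant $f\colon\PP^1\to H$ with
\begin{equation}\label{e.half}
\mu_{\min}(f^*T_H)>\tfrac12\deg f^*\OO(1).
\end{equation}
Then {\rm(R3)} holds.
\end{lemma}

\begin{proof}
After replacing $f$ by a multiple cover, there is an integer $c$ with $\mu_{\min}(f^*T_H)\geq c+1$ and $\deg f^*\OO(1)<2c$. Form a comb in $U$ with handle $f$ by attaching, at $c$ distinct points $(\ell,x)$, the teeth $\{(\ell,y):y\in\ell\}$. All its components are free in $U$, so it smooths to a free curve $\zeta$. In particular $\zeta^*\ev^*T_X$ is globally generated. The bundle $\psi$ has degree $-2$ on each tooth, so $\deg\zeta^*\psi<0$.

The normal bundle of a free line is a sum of copies of $\OO(1)$ and $\OO$. Hence $T_\ev$ restricts to a sum of copies of $\OO(-1)$ on each tooth. Let $D$ consist of two further points of the handle. On the comb, $T_\ev(-D)$ then has the same cohomology as $f^*T_H(-2-c)$, so its $H^1$ vanishes. By semicontinuity, $\zeta^*T_\ev$ is ample.
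\end{proof}

\subsection*{Stars}
Let $\mathcal{E}$ be a vector bundle of rank $\rho$ on a smooth variety $W$. Let $B\colon\PP^1\to W$ be a curve with $B(0)=z$, and let $\phi\colon\mathcal{E}_z\to Q$ be a surjection. Define $\deg(B,\phi)$ to be the least degree of a quotient bundle of $B^*\mathcal{E}$ whose fiber at $0$ is $\phi$.

Let $P_m(B)\subset\mathcal{E}_z$ be the fiber of the sum of the summands of $B^*\mathcal{E}$ of degree at least $m$. These summands map to summands of degree at least $m$ in any quotient. So if $B^*\mathcal{E}$ is globally generated, then
\begin{equation}\label{e.positive}
\deg(B,\phi)\geq\dim\phi(P_1(B))+\dim\phi(P_2(B)).
\end{equation}

A {\em star} centered at $z$ is a tuple $(B_1,\ldots,B_s)$ of free curves with $B_i(0)=z$ and $s\geq3$. We regard it as a stable map by attaching the $B_i$ to a contracted $\PP^1$. Let $\mathcal{S}$ be an irreducible open subset of the space of stars. Its members lie on a single component of the space of stable maps.

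\begin{lemma}\label{l.star}
Suppose that for general $z$ and every surjection $\phi\colon\mathcal{E}_z\to Q$, a general star in $\mathcal{S}$ centered at $z$ satisfies
\[
\sum_i\deg(B_i,\phi)\geq\mu\dim Q.
\]
Then a general smoothing $f$ satisfies $\mu_{\min}(f^*\mathcal{E})\geq\mu-\rho+1$.
\end{lemma}

\begin{proof}
Write $f^*\mathcal{E}=\bigoplus\OO(b_i)$ with $b_1\leq\cdots\leq b_\rho$. Let $j$ be the first index with $b_{j+1}\geq b_j+2$, or $j=\rho$ if there is none. Then $b_j\leq b_1+\rho-1$, so it suffices to prove
\[
b_1+\cdots+b_j\geq\mu j.
\]
For $j=\rho$, this is the hypothesis with $\phi$ the identity. Assume $j<\rho$.

Let $\mathcal{M}\subset\Hom(\PP^1,W)$ be the irreducible open set of free smoothings with this splitting type. The quotient $\bigoplus_{i\leq j}\OO(b_i)$ lifts the evaluation map $\PP^1\times\mathcal{M}\to W$ to the Grassmann bundle of rank $j$ quotients of $\mathcal{E}$. On $\PP^1\times\{f\}$, the relative tangent bundle of the evaluation map is an extension of $T_{\PP^1}$ by
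\[
\ker\big(H^0(f^*T_W)\otimes\OO\to f^*T_W\big),
\]
which is a sum of copies of $\OO(-1)$. The derivative of the lift sends this bundle to $\bigoplus_{i\leq j<l}\OO(b_i-b_l)$, whose summands have degree at most $-2$. So the lift is locally constant on the fibers of evaluation. The closure $\Gamma$ of its image is therefore generically finite over $W$. Being irreducible and proper over $W$, it is finite outside a closed set $\Sigma\subset W$ of codimension at least two.

Choose a general $z$. Choose a star centered at $z$ which misses $\Sigma$ and satisfies the hypothesis for each of the finitely many $\phi\in\Gamma_z$. Take a one-parameter smoothing with normal total space and general member in $\mathcal{M}$. By normality and finiteness, the lift of the total space to $\Gamma$ extends over the central fiber. This gives a quotient bundle of $\mathcal{E}$ on the star, of degree $b_1+\cdots+b_j$. On the contracted component it is a constant quotient $\phi\in\Gamma_z$. Its degree is thus at least $\sum_i\deg(B_i,\phi)\geq\mu j$.
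\end{proof}

To apply \eqref{e.positive}, we need a classical property of complete intersections.

\begin{lemma}\label{l.rank}
Let $V\subset\PP(\Lambda)$ be either the whole space, or a smooth positive-dimensional complete intersection of hypersurfaces of degrees $m_i\geq 2$. Any surjection $\phi\colon\Lambda\to Q$ has maximal rank on a general affine tangent space of $V$.
\end{lemma}

\begin{proof}
Suppose not. Since $V$ spans $\PP(\Lambda)$, the map $\phi$ is nonzero on the affine cone over $V$. A general fiber of this restriction has positive dimension, and along it all tangent spaces map into one proper subspace of $Q$. So some hyperplane is tangent to $V$ along a complete curve. This gives a nowhere vanishing section of $N_V^*(1)=\bigoplus\OO(1-m_i)$ on that curve, which is impossible.
\end{proof}

\subsection*{Lines and conics}
Let $H^\circ\subset H$ be the open set on which $H\to\PP^{k-1}$ is smooth. On $H^\circ$ we have an exact sequence
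\[
0\to E\to T_H\to E'\to0,
\]
where $E$ is the relative tangent bundle, of rank $p$, and $E'$ is the pullback of $T_{\PP^{k-1}}$.

Let $z\in H$ be general and let $Z$ be the fiber through it. For $G$ and $OG$, write $z=a_0\otimes v_0$. For $SG$, change the splitting of $T_xY$ so that $z=a_0^2$. Put $a(t)=a_0+ta_1$, with $a_1$ independent of $a_0$. By a {\em conic} through $z$ we mean a curve of the form
\[
t\mapsto a(t)\otimes(v_0+tv),\qquad\text{respectively}\qquad t\mapsto a(t)\otimes tv+a(t)^2,
\]
which lies in $H^\circ$ and on which $E$ is globally generated. Conics are free. By the Euler sequence and adjunction, $E$ has degree $\gamma$ on them.

\begin{lemma}\label{l.local}
Exclude cases {\rm(a)} and {\rm(b)}. Let $\phi\colon E_z\to Q$ be a surjection, with $\dim Q=j\geq1$.
\begin{enumerate}
\item Outside case {\rm(c)}, a general line $\ell\subset Z$ through $z$ satisfies
\[
\deg(\ell,\phi)\geq\min(j+1,\iota).
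\]
\item Conics through $z$ exist. There is an integer $h$ with $0\leq h\leq r$ and $(k-1)h\leq j+1$, such that a general conic $B$ through $z$ satisfies
\[
\deg(B,\phi)\geq\min(j-h,\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For statements not involving $\phi$, we may fix $z$ and regard the $F_{i,m}$ as general forms vanishing at $z$.

(1) The lines in $Z$ through $z$ form a smooth complete intersection of dimension $\iota-2$ in $\PP(E_z)$, cut out by equations of degree at least two. Its affine tangent space at $\ell$ is $P_1(\ell)$, and $P_2(\ell)=T_z\ell$. By Lemmas~\ref{l.numbers} and~\ref{l.rank}, the right side of \eqref{e.positive} is $\min(j,\iota-1)+1$.

(2) Fix a general $a_1$. Let $V$ be the scheme of vectors $v$ for which the displayed curve lies in $H$. The preimage in $H$ of the line $a(t)$ is smooth, and these curves are sections of it through a general point. So they lie in $H^\circ$ and are free in that preimage. Hence they are conics, and $V$ is smooth of dimension $\gamma$ if it is nonempty.

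Substituting the curve into $F_{i,m}$ gives one equation for each power $t^b$ with $1\leq b\leq2m$. This equation has degree $\min(b,m)$ in $v$. We examine the leading forms. For $SG$ they are all general. For $G$ and $OG$, those with $b\leq m$, together with the isotropy conditions, cut out the cone with vertex $[v_0]$ over the variety of lines from (1). Those with $b>m$ are general forms. In every case the leading forms define a smooth complete intersection of dimension $\gamma-1$, which is empty if $\gamma=0$. It follows that $V$ is nonempty, and that its projective closure is a smooth complete intersection.

Let $\Lambda$ be the direction space of the affine subspace cut out by the equations of degree one. There is a natural map $\Lambda\to E_z$, which is reduction modulo $v_0$ for $G$ and $OG$, and an inclusion for $SG$. It sends $T_vV=H^0(B^*E(-1))$ onto $P_1(B)$. Let $A(a_1)\subset E_z^*$ be the annihilator of the image of $\Lambda$, and put $h=\dim(Q^*\cap A(a_1))$. Then $\Lambda\to Q$ has rank $j-h$. If $\gamma>0$, apply Lemma~\ref{l.rank} to the closure of $V$ and the map from $\CC\oplus\Lambda$ onto its image in $\CC\oplus Q$. We get
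\[
\dim\phi(P_1(B))=\min(j-h,\gamma)
\]
for general $v$. This also holds when $\gamma=0$.

It remains to bound $h$. The equations with $b=1$ say that $v$ is tangent to $Z$. The other equations of degree one have $m=1$ and $b=2$, and their linear parts are $F_{i,1}(a_1\otimes v)$ for $1\leq i\leq r$. So $A(a_1)$ has dimension $r-1$ for $G$ and $OG$, and dimension $r$ for $SG$. In particular $h\leq r$.

Now take $a_1,\ldots,a_{k-1}$ general. The functionals $F_{i,1}(a_l\otimes\,\cdot\,)$ for $l\geq1$ can be chosen independently of each other and of $(Z,z)$. So $A(a_1),\ldots,A(a_{k-1})$ are general subspaces of $E_z^*$. By \eqref{e.bound} we have $p+1\geq(k-1)(r-1)$ for $G$, and $p+1\geq(k-1)r$ for $OG$ and $SG$. Hence the kernel of $\bigoplus_lA(a_l)\to E_z^*$ has dimension at most one. Each $A(a_l)$ meets $Q^*$ in dimension $h$, so $j\geq(k-1)h-1$.
\end{proof}

\begin{proposition}\label{p.twist}
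If $k\delta<\nu$, then {\rm(R3)} holds.
\end{proposition}

\begin{proof}
We verify \eqref{e.half}. In case (a), $H$ is a smooth rational curve of degree two or three, and the identity map works.

In the other cases we first choose a collection of free curves through $z$, of total degree $2k$ and containing a line of $Z$. We require that, for any given quotient $\phi$ of dimension $j\geq1$, a general such collection satisfies
\begin{equation}\label{e.group}
\sum\deg(B,\phi)\geq
\begin{cases}
kj+1&\text{if $\phi$ is a quotient of $E_z$,}\\
kj&\text{if $\phi$ is a quotient of $E'_z$.}
\end{cases}
\end{equation}

Outside case (b), take $k-1$ conics and two lines. On a conic $E'$ is $\OO(2)\oplus\OO(1)^{k-2}$. So the sum for $E'$ is at least $(k-1)(j+1)\geq kj$, because $j\leq k-1$. Outside case (c), the sum for $E$ is at least
\[
(k-1)\min(j-h,\gamma)+2\min(j+1,\iota)
\]
by Lemma~\ref{l.local}. There are two possibilities.
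\begin{enumerate}
\item If $j-h<\gamma$, then $j+1\leq\gamma+r\leq\iota$. The sum is at least
\[
(k-1)j-(j+1)+2(j+1)=kj+1.
\]
\item If $j-h\geq\gamma$, note that $2\min(j+1,\iota)-kj$ is nonincreasing in $j$. Since $j\leq p$, the sum exceeds $kj$ by at least
\[
(k-1)\gamma+2\iota-kp=\nu-k\delta\geq1 .
\]
\end{enumerate}
Both steps use \eqref{e.numbers}. In case (c), take the two rulings of $Z$ as the lines. Together they contribute at least $2j$. The conic contributes at least $1$, since $A(a_1)=0$ and $\gamma=1$.

In case (b), $H$ is the bundle of lines in the kernel of a general map $\OO^{2r-1}\to\OO(1)^r$ on $\PP^1$. This kernel has no sections, so it is $\OO(-1)^{r-2}\oplus\OO(-2)$. A general subbundle $\OO(-2)$ gives a curve of degree three on which $E=\OO(1)^p$ and $E'=\OO(2)$. This curve and one line of $Z=\PP^p$ satisfy \eqref{e.group}, since they contribute at least $j$ and $j+1$ for $E$.

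Put $u=2\dim H$ and $M=u(p+1)$. Form a star from $M$ such collections, and delete $u$ lines. Each line accounted for at most $p+1$ in our bound for $E$, and for nothing in our bound for $E'$. So Lemma~\ref{l.star} applies to both bundles with $\mu=kM$. A general smoothing $f$ has degree $2kM-u$, and
\[
\mu_{\min}(f^*T_H)\geq kM-\dim H+1>\tfrac12(2kM-u).
\]
Lemma~\ref{l.twist} finishes the proof.
\end{proof}

\subsection*{Chains}
Consider a chain of $k+1$ lines in $Y$, with vertices $x=x_0,x_1,\ldots,x_{k+1}=y$. Call it {\em standard} if $(x,y)$ lies in the open orbit of $Y\times Y$ and $x\cap x_k=x_1\cap y=0$. These are open conditions.

For a standard chain, the spaces $x\cap x_i$ and $y\cap x_i$ form complete flags in $x$ and $y$. Choose a basis $e_1,\ldots,e_n$ of $\CC^n$ with $x=\langle e_1,\ldots,e_k\rangle$, $y=\langle e_{k+1},\ldots,e_{2k}\rangle$, and
\[
A_i:=(x\cap x_i)+(y\cap x_i)=\langle e_{i+1},\ldots,e_{i+k-1}\rangle\qquad(1\leq i\leq k).
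\]
The intersection $x_1\cap\cdots\cap x_k$ is nonzero and meets each $A_i$ trivially. So it is spanned by a vector $v=\sum v_ae_a$, and $x_i=A_i+\CC v$.

The possible flags and vectors are as follows.
\begin{itemize}
\item For $G$, the flags are arbitrary and $[v]\in P:=\PP^{n-1}$.
\item For $OG$, the flags are dual to each other, and $[v]$ lies on the quadric $P\subset\PP((x+y)^\perp)$.
\item For $SG$, the flags satisfy $y\cap x_i\perp x\cap x_i$. Such pairs form a tower of $\PP^1$-bundles over the flag variety of $x$, and include the dual pairs. The point $[v]$ lies in $P:=\PP(\langle e_2,\ldots,e_{2k-1}\rangle^\perp)$.
\end{itemize}
In each case the flags form a smooth rational variety, and $-K_P=\OO(\nu)$. The standard chains with given ends and flags correspond to the open set $P^\circ\subset P$ on which $v\notin x+A_k$ and $v\notin y+A_1$.

Identify each $x_i$ with its Pl\"ucker vector. This is linear in $v$ for $1\leq i\leq k$, and constant at the two ends. Let $F$ be a form of degree $d$ vanishing at $x$ and $y$. It vanishes on the chain exactly when the following coefficients vanish:
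\begin{equation}\label{e.chain}
\begin{array}{ll}
[\lambda^b]\,F(x_{k+1}+\lambda x_k), & 1\leq b\leq d-1,\\[2pt]
{}[\lambda^b]\,F(x_i+\lambda x_{i+1}), & 0\leq i\leq k-1,\ \ 1\leq b\leq d.
\end{array}
\end{equation}
These are forms in $v$ whose degrees add up to $kd^2$. Let $R\subset P$ be their common zero scheme, as $F$ runs through the equations $F_1,\ldots,F_r$ of $X$.

The system \eqref{e.chain} is triangular in the coefficients of $F$. To see this, let $\pi_{i,a}$ be the Pl\"ucker coordinate dual to $e_{i+1}\wedge\cdots\wedge e_{i+k-1}\wedge e_a$. Put $I_i=\{i,\ldots,i+k-1\}$ for $1\leq i<k$, and $I_k=\{k,\ldots,2k\}$. Define disjoint sets of coordinates
\[
\Pi_0=\{\pi_{1,1}\},\qquad \Pi_i=\{\pi_{i,a}:a\notin I_i\},\qquad\Pi_{k+1}=\{\pi_{k,2k}\},
\]
and ideals $J_i=(v_a:a\notin I_i)$, with $J_0=J_{k+1}=(1)$.

Order the equations with the first row first, and then by increasing $i$ and $b$. Consider the equation $[\lambda^b]F(x_i+\lambda x_{i'})$. Add to $F$ a monomial of bidegree $(d-b,b)$ in $(\Pi_i,\Pi_{i'})$. Up to sign, this adds the corresponding monomial generator of $J_i^{d-b}J_{i'}^b$ to the equation. It leaves earlier equations unchanged. Indeed, $\Pi_{i+1}$ vanishes on $x_0,\ldots,x_i$ for $i\leq k-1$, and a monomial without $\pi_{k,2k}$ contributes only a multiple of $\lambda^d$ in the first row. The product of the ideals $J_i^{d-b}J_{i'}^b$, over all the equations of $R$, is $(J_1\cdots J_k)^\delta$.

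\begin{lemma}\label{l.klt}
For general $X$, $x$, $y$ and flags, $R$ is irreducible and rationally connected, and meets $P^\circ$.
\end{lemma}

\begin{proof}
It suffices to find one choice of data for which $R$ is a complete intersection with klt singularities which meets $P^\circ$. These conditions are open, since Gorenstein klt singularities are the same as Gorenstein rational singularities, and the latter are preserved by small deformations \cite{el}. By \eqref{e.bound}, such an $R$ is a point or a connected klt Fano variety, so it is rationally connected \cite{zh}.

In case (a), take the skew forms
\[
e_2^*\wedge(e_3^*-e_4^*)+e_3^*\wedge e_1^*,\qquad e_2^*\wedge(e_4^*-e_5^*)+e_3^*\wedge(e_1^*-e_5^*),
\]
using only the first when $n=4$. Then $R$ is a linear space of the expected dimension containing $[1:\cdots:1]\in P^\circ$. From now on assume $p\geq1$.

Let $P'$ be the complement in $P$ of the line $\PP\langle e_k,e_{k+1}\rangle$. We claim that the pair $(P',(J_1\cdots J_k)^\delta)$ is klt. For $OG$ and $SG$, take dual flags and let $e_{2k+1},\ldots,e_n$ span $(x+y)^\perp$. At each point of $P'$ some $v_a$ with $a>2k$ is nonzero, so the ideals $J_i$ are trivial on $P'$.

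For $G$ the ideals are monomial, so we need only test monomial valuations. We must show that
\begin{equation}\label{e.klt}
\sum_a w_a>\delta\sum_{i=1}^k\min_{a\notin I_i}w_a
\end{equation}
for every nonzero $w\in\mathbb{R}_{\geq0}^n$ with $w_a=0$ for some $a\neq k,k+1$. Given $t>0$, let $T$ be the set of $i$ for which the minimum is at least $t$. Since $\bigcap_{i=1}^k I_i=\{k\}$, we have $|T|\leq k-1$. If $T\neq\emptyset$, at least $n-|\bigcap_{i\in T}I_i|$ of the $w_a$ are at least $t$. We check that this number exceeds $\delta|T|$.
\begin{itemize}
\item If $T\neq\{k\}$, it is at least $n-k-1+|T|$. This suffices, because $n-k-1>(k-1)(\delta-1)$ by \eqref{e.bound} and $n\geq2k$.
\item If $T=\{k\}$, it is $n-k-1$. This exceeds $\delta$, by $p\geq1$ if $\delta\leq2$ and by \eqref{e.bound} if $\delta\geq3$.
\end{itemize}
Integrating over $t$ proves \eqref{e.klt}, and with it the claim. The pair stays klt if we add a small multiple of a divisor containing $P\setminus P^\circ$.

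We now use the following fact repeatedly. Suppose $(S,\mathfrak{b}\mathfrak{c})$ is klt, and $D$ is a general member of a linear system whose base ideal contains $\mathfrak{b}$. Bertini's theorem on a log resolution shows that $(S,D,\mathfrak{c})$ is plt. Hence $D$ is normal and $(D,\mathfrak{c}|_D)$ is klt \cite[5.50, 5.51]{km}.

Impose the equations of $R$ in order, each time giving general coefficients to the monomials described above. We conclude that $R\cap P'$ is a klt complete intersection with no component in $P\setminus P^\circ$. Finally, on $\PP\langle e_k,e_{k+1}\rangle$ the forms $F_1(x_1)$ and $F_1(x_k)$ are multiples of $v_{k+1}^{d_1}$ and $v_k^{d_1}$. These multiples are nonzero, because $\pi_{1,k+1}^{d_1}$ and $\pi_{k-1,2k-1}^{d_1}$ received general coefficients. So $R\subset P'$.
\end{proof}

\begin{proposition}\label{p.chain}
If $k\delta<\nu$, then {\rm(R2)} holds for chains of length $k+1$.
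\end{proposition}

\begin{proof}
No $J_i$ vanishes at a point of $P^\circ$. By triangularity, the pairs consisting of a standard chain and forms $F_1,\ldots,F_r$ vanishing on it form a vector bundle over the irreducible space of standard chains. By Lemma~\ref{l.klt}, this bundle dominates the space of data $(X,x,y,\text{flags})$.

We claim that for a general such pair all lines of the chain are free in $X$. By irreducibility, we may treat one line $\ell$ at a time. It is enough to find forms vanishing on the chain for which
\begin{equation}\label{e.free}
H^0(N_{\ell/Y}(-1))\to\bigoplus_iH^0(\OO_\ell(d_i-1))
\end{equation}
is surjective. The source is a subspace of dimension $\dim\mathcal{C}=p+\sigma+k-1$ in the Pl\"ucker space modulo $\ell$. The chain spans a subspace of dimension at most $k$ in that quotient. So if $p\geq1$, there are $\sigma$ linear forms $y_{i,b}$, $1\leq b\leq d_i$, which vanish on the chain and are independent on the source. Take $F_i=\sum_by_{i,b}M_{i,b}$, where the $M_{i,b}$ restrict to a basis of $H^0(\OO_\ell(d_i-1))$.

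In case (a), the outer lines pass through general points and so are free. Adding skew forms in the $e_a^*$ with $a\neq2,3$ preserves the chain. It makes the functionals $F_i(v\wedge\,\cdot\,)$ on the $r$-dimensional space $\CC^n/\langle e_2,e_3,v\rangle$ arbitrary. Thus \eqref{e.free} can be made surjective for the middle line, and the claim follows.

The space of chains of $k+1$ free lines in $X$ is irreducible, by (R1) and the smoothness of $\ev$. We have shown that the standard chains form a nonempty open subset of it. Its general fiber over $X\times X$ is therefore birational to a fibration over a rational variety of flags, with general fiber $R$. Now apply Lemma~\ref{l.klt}.
\end{proof}

\subsection*{The exact range}
We can now assemble the main result.

\begin{theorem}\label{t.main}
A general complete intersection $X\subset Y$ with $k\delta<\nu$ is rationally simply connected. No smooth complete intersection $X\subset Y$ with $\dim X\geq2$ and $k\delta\geq\nu$ is rationally simply connected.
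\end{theorem}

\begin{proof}
The first statement combines Lemma~\ref{l.numbers} with Propositions~\ref{p.twist} and~\ref{p.chain}.

For the second, suppose that $X$ satisfies (R1)--(R3). If $H$ were a point, $\ev$ would be an open immersion, and (R2) would force $X$ to be a line. So $T_\ev$ has positive rank.

Let $\zeta$ be very twisting, with $\deg\zeta^*\psi=-t$. It is free in $U$, so we may assume that it passes through a general point. Choose very free curves of some degree $l$ in the general fibers of $\ev$. Attach $t$ of them to an $l$-fold cover of $\zeta$, and smooth the result. Since $T_\ev$ is ample on every component, we obtain a new $\zeta$ with $\zeta^*T_\ev$ ample and $\deg\zeta^*\psi=0$.

Let $e\geq0$ be the degree of $\ev\circ\zeta$, and let $T_\ev^Y$ be the analogue of $T_\ev$ for $Y$. The quotient $T_\ev^Y/T_\ev$ is filtered by the line bundles $\ev^*\OO(d_i)\otimes\psi^m$, for $1\leq m\leq d_i$. So $\zeta^*T_\ev^Y$ is nef, and
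\[
0<\deg\zeta^*T_\ev=\deg\zeta^*T^Y_\ev-\delta e .
\]

Let $S_{k-1}\subset S_k\subset S_{k+1}$ be the tautological bundles along $\zeta$. Since $\psi^{-1}=\Hom(S_k/S_{k-1},S_{k+1}/S_k)$, the two line bundles here have the same degree, say $-a$. The bundle $\zeta^*T_\ev^Y$ surjects onto $\Hom(S_{k-1},S_k/S_{k-1})$, whose degree $\alpha=e-ka$ is therefore nonnegative. The kernel is $\Hom(S_{k+1}/S_k,\mathcal{N}/S_{k+1})$, where $\mathcal{N}$ is $\CC^n$, $S_{k+1}^\perp$ or $S_{k-1}^\perp$ for $G$, $OG$ or $SG$ respectively. Its degree is $e+(n-k)a$ in the first case, and $\nu a$ in the other two.

For $G$ we find
\[
0<\deg\zeta^*T_\ev=\Big(\frac nk-\delta\Big)e-\Big(\frac nk-2\Big)\alpha,
\]
so $k\delta<n$. For $OG$ and $SG$ we find
\[
0<\deg\zeta^*T_\ev=(\nu-k\delta)a-(\delta-1)\alpha,
\]
and it suffices to show that $a\geq0$. For $OG$, the kernel is a direct summand of a nef bundle, so $\nu a\geq0$. For $SG$, the lines with $S_{k+1}$ isotropic form a divisor which is smooth over $Y$ and has degree $2a$ on $\zeta$. Either $\zeta$ is not contained in this divisor, or its normal bundle along $\zeta$ is a quotient of $\zeta^*T_\ev^Y$. In both cases $a\geq0$.
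\end{proof}

\subsection*{Rational sections}
We end with Findley's conjecture. Let $K$ be the function field of a complex surface, and let $\mathcal{Y}$ be a $K$-form of $G(k,n)$ with $n\geq 2k$. If the elementary obstruction of a geometrically integral subvariety vanishes, so does the Brauer obstruction to descending the Pl\"ucker bundle. We may therefore assume that $\OO(1)$ is defined on $\mathcal{Y}$.

We use two known results. Under this assumption $\mathcal{Y}(K)\neq\emptyset$ \cite[Theorem~1.4]{djhs}. Forms over $K$ of degrees $m_i$, in more than $\sum m_i^2$ variables, have a common nontrivial zero \cite{la}.

\begin{theorem}\label{t.sections}
Let $\mathcal{X}\subset\mathcal{Y}$ be cut out by sections of $\OO(d_1),\ldots,\OO(d_r)$. If $k\delta<n$, then $\mathcal{X}(K)\neq\emptyset$.
\end{theorem}

\begin{proof}
Suppose first that $\mathcal{Y}$ is an inner form, attached to a central division algebra $D$ of degree $m$. Since $\mathcal{Y}$ has a point, $m$ divides $k$, and $\mathcal{Y}(K)$ is the set of right $D$-subspaces of dimension $k/m$ in $D^{n/m}$. Write $D^{n/m}=A\oplus A'$ with $\dim_DA=k/m-1$.

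The rule $v\mapsto A+vD$ defines a rational map $\PP_K(A')\dashrightarrow\mathcal{Y}$ which is regular at every $K$-point. Over $\overline{K}$ it is given by the maximal minors of an $(n-k+m)\times m$ matrix. So the equations of $\mathcal{X}$ pull back to forms of degrees $md_i$ in $m(n-k+m)$ variables. They have a common zero, because
\[
n-k+m-m\delta=(n-k\delta)+(k-m)(\delta-1)>0 .
\]

Outer forms occur only when $n=2k$, and then $\mathcal{X}$ is a hyperplane section. We argue by induction on $k\geq1$. Choose $x\in\mathcal{Y}(K)$. A Levi subgroup of its stabilizer gives an opposite point $x'\in\mathcal{Y}(K)$, and identifies the open cell around $x$ with $T_x\mathcal{Y}$. Geometrically this is the space of $k\times k$ matrices. If $x'\notin\mathcal{X}$, the equation of $\mathcal{X}$ on this cell has degree $k$, and its leading form is a nonzero multiple of the determinant.

The homogenized equation has $k^2+1$ variables, so it has a nontrivial zero. This is either a point of $\mathcal{X}$, or a vector $u\in T_x\mathcal{Y}$ of rank $k'$ with $0<k'<k$. In the latter case, the subspaces between $\ker u$ and $x+\operatorname{im}u$ form a Galois-stable copy of $G(k',2k')$ through $x$. The inductive hypothesis applies to it.
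\end{proof}

\begin{remark*}
The inequality cannot be relaxed to $kd^2\leq n$. Let $D$ be the symbol division algebra $(s,t)$ of degree $k$ over $\CC(s,t)$, and let $d\geq2$. The equation
\[
\sum_{0\leq i,j<d}s^it^j\,\mathrm{Nrd}(v_{ij})^d=0
\]
defines a hypersurface of degree $d$ in the form of $G(k,kd^2)$ attached to $D^{d^2}$. It has no rational point. Indeed, under the lexicographic valuation of $\CC(s,t)$, the nonzero terms have distinct values modulo $d\mathbb{Z}^2$.
\end{remark*}

\end{document}
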